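\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\bu{\boldsymbol{u}}
\def\bd{\boldsymbol{d}}
\def\bt{\boldsymbol{\tau}}
\def\dv{\operatorname{div}}
\def\cD{\mathcal D}
\def\cH{\mathcal H}

\begin{document}

\title[Liquid crystal flows at the critical viscosity exponent]{Large radially symmetric compressible liquid crystal flows with vacuum at and below the energy-critical viscosity exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider radially symmetric flows of a compressible nematic liquid crystal in a disk, with pressure $\rho^\gamma$, constant shear viscosity and bulk viscosity $\rho^\beta$. For large data with vacuum and $\gamma>1$, global well-posedness is known when $\beta>1$ (Mei and Yang) and when $\beta=1$ (Liu, Xu and Liu). We prove it, with a time-independent density bound and exponential decay, for all $\gamma>0$ and all $\beta\ge1/2$. This includes the energy-critical exponent $\beta=1/2$. The result also holds in an interval of supercritical exponents $\beta<1/2$ determined by the size of the data. The initial density only has to be bounded. For $\gamma<1$ the threshold is exact: smooth solutions can blow up whenever $0\le\beta<1/2$. The main tool is a comparison density which dominates the true one and cannot increase rapidly in the outward direction.
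\end{abstract}
\maketitle

\section{Introduction and main results}
In the theory of Ericksen and Leslie \cite{Er,Le}, a nematic liquid crystal is a viscous fluid coupled to a unit vector field, the director. We study the compressible version of the simplified model of Lin and Liu \cite{LL} in a disk $\Omega=B_R\subset\mathbb R^2$:
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla P=\mu\Delta\bu+\nabla((\mu+\lambda)\dv\bu)-\dv\big(\nabla\bd\odot\nabla\bd-\tfrac12|\nabla\bd|^2\mathbb I_2\big),\\
\bd_t+\bu\cdot\nabla\bd=\Delta\bd+|\nabla\bd|^2\bd .
\end{cases}
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $\bu$ and the director $\bd\in\mathbb S^2$, and $(\nabla\bd\odot\nabla\bd)_{ij}=\partial_i\bd\cdot\partial_j\bd$. We take
\begin{equation}\label{laws}
P=\rho^\gamma,\qquad \mu=\mathrm{const}>0,\qquad \lambda=\rho^\beta,
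\end{equation}
and impose
\begin{equation}\label{ibc}
(\rho,\rho\bu,\bd)|_{t=0}=(\rho_0,\rho_0\bu_0,\bd_0),\qquad \bu=0,\quad \partial_{\boldsymbol n}\bd=0\quad\text{on }\partial\Omega .
\end{equation}

For constant $\bd$ this is the Navier--Stokes model of Vaigant and Kazhikhov \cite{VK}, who obtained large global solutions for $\beta>3$. On the torus the condition was lowered to $\beta>4/3$ by Huang and Li \cite{HL} and to $\beta>1$ by Fan, Jiang, Li and L\"u \cite{FJLL}. Li, Liang and Ye \cite{LLY} treated $\beta=1$ in the plane. For radial flows in a disk, Huang, Su, Yan and Yu \cite{HSYY} covered $\beta>1$. Huang and Meng \cite{HM} allowed swirl and reached $\beta\ge1$, as well as $0<\beta<1$ for restricted data. For a different model, in which both viscosities are multiples of $\rho^\alpha$, Li \cite{Li} obtained large radial solutions without vacuum for $1/2\le\alpha\le1$.

For the coupled system, Zhong and Zhou \cite{ZZ} proved global existence for $\beta>4/3$ under an angle condition on $\bd_0$. Mei and Yang \cite{MY} showed that in the radial class
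\begin{equation}\label{rad}
\rho=\rho(r,t),\qquad \bu=u(r,t)\frac xr,\qquad \bd=\bd(r,t),\qquad r=|x|,
\end{equation}
no angle condition is needed. For $\beta>1$, $\gamma>1$ and $\rho_0\in W^{1,q}$, they constructed a unique global strong solution with uniformly bounded density and proved that it tends to equilibrium. Liu, Xu and Liu \cite{LXL} added the case $\beta=1$, swirl and exponential decay; see \cite{Liu} for the whole plane.

Scaling singles out the exponent $1/2$ rather than $1$. Neglect $\mu$ and the director. The equations are then invariant when density, velocity and length are multiplied by $\Lambda$, $\Lambda^{(\gamma-1)/2}$ and $\Lambda^{\beta-(\gamma+1)/2}$, and the energy is multiplied by $\Lambda^{2\beta-1}$. Thus, as far as concentration of the density is concerned, $\beta=1/2$ is energy-critical and smaller exponents are supercritical. Our main result covers the critical case and enters the supercritical range. A dot denotes the material derivative.

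\begin{theorem}\label{main}
Let $\gamma>0$ and $M\ge1$. There is $\beta_0=\beta_0(\mu,\gamma,R,M)\in(0,\frac12)$ with the following property. Let $\beta\ge\beta_0$, and let $(\rho_0,\bu_0,\bd_0)$ be radial data that satisfy the boundary conditions, $0\le\rho_0\not\equiv0$, $|\bd_0|=1$ and
\begin{equation}\label{data}
\|\rho_0\|_{L^\infty}+\|\bu_0\|_{H^1}+\|\nabla\bd_0\|_{H^1}\le M .
\end{equation}
Then \eqref{sys}--\eqref{rad} has a unique global solution such that, for all $T>0$,
\begin{equation}\label{class}
\begin{cases}
\rho\in L^\infty(\Omega\times(0,T))\cap C([0,T];L^1),\qquad (\bu,\nabla\bd)\in L^\infty(0,T;H^1),\\
(\sqrt\rho\,\dot\bu,\nabla\bd_t)\in L^2(0,T;L^2),\qquad \sqrt t\,(\dot\bu,\nabla\bd_t)\in L^2(0,T;H^1),\\
\nabla\bu\in L^1(0,T;L^\infty),\qquad \sqrt t\,\nabla\bu\in L^2(0,T;L^\infty).
\end{cases}
\end{equation}
It satisfies
\begin{equation}\label{unif}
\sup_{t\ge0}\|\rho(t)\|_{L^\infty}\le C(\mu,\beta,\gamma,R,M).
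\end{equation}
Let $\bar\rho$ be the mean of $\rho_0$. There is $\bd_\infty\in\mathbb S^2$ such that, for each $p<\infty$ and some $c,C>0$,
\begin{equation}\label{decay}
\|\rho-\bar\rho\|_{L^p}+\|\bu\|_{W^{1,p}}+\|\bd-\bd_\infty\|_{W^{2,p}}\le Ce^{-ct},\qquad t\ge1 .
\end{equation}
If moreover $\rho_0^\alpha\in W^{1,q}$, where $q>2$ and $\alpha=\min\{1,\beta,\gamma\}$, then the solution is strong:
\begin{equation}\label{strong}
\begin{cases}
\rho,\rho^\alpha\in C([0,T];W^{1,q}),\qquad (\bu,\nabla\bd)\in L^{1+1/q}(0,T;W^{2,q}),\\
\sqrt t\,(\bu,\nabla\bd)\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}),\qquad \sqrt t\,\bu_t\in L^2(0,T;H^1).
\end{cases}
\end{equation}
In particular, for every $\beta\ge\frac12$ these conclusions hold for data of arbitrary size.
\end{theorem}

The second result shows that, in the full range $\gamma>0$, the number $\beta_0$ has to depend on $M$.

\begin{theorem}\label{blow}
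Let $0\le\beta<\frac12$ and $0<\gamma<1$. There are $T>0$ and a smooth solution of \eqref{sys}--\eqref{rad} on $\overline\Omega\times[0,T)$, with $\rho>0$, constant $\bd$ and bounded $\bu$, such that
\[
C^{-1}(T-t)^{-2}\le\rho(0,t)\le C(T-t)^{-2}.
\]
Hence, for $0<\gamma<1$ and $\beta\ge0$, all radial data have global solutions in the class \eqref{class} if and only if $\beta\ge\frac12$.
\end{theorem}

\begin{remark}
For $\beta,\gamma\ge1$ we have $\alpha=1$. So Theorem \ref{main} contains the main theorem of \cite{MY} and the swirl-free case of \cite{LXL}. It also admits discontinuous densities and the isothermal law. If $\inf\rho_0>0$, the hypothesis for \eqref{strong} is just $\rho_0\in W^{1,q}$.
\end{remark}

\begin{remark}
For $\gamma\ge1$ and a fixed $\beta<1/2$, we do not decide whether arbitrarily large data have global solutions. Flows with swirl are not treated here.
\end{remark}

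The density bound starts from the transport identity of \cite{VK}, in the radial form used in \cite{HSYY,MY}. Its source term is $\int_0^R\rho u^2\,dr/r$. Estimating this term by the shear dissipation costs a factor $\|\rho\|_{L^\infty}$, which is the origin of the condition $\beta\ge1$. The bulk dissipation reduces the cost to $\|\rho\|_{L^\infty}^{1/2}$, provided that dense fluid does not surround a nearly empty cavity.

We control cavities through a comparison density $n\ge\rho$. Its effective velocity, in the sense of \cite{Ka,BD}, obeys a one-sided bound obtained by completing a square; such a comparison is used for degenerate viscosities in \cite{Li}. The difference $n^\beta-\rho^\beta$ is exponentially integrable, so initial vacuum costs only a logarithm, and a weighted energy estimate removes it. A maximum principle for the momentum potential replaces the Brezis--Wainger inequality used in \cite{HSYY,MY}. We conclude that each fixed factor of growth consumes a fixed amount of energy. Dissipation is also counted level by level in \cite{LLY}, by different estimates.

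\section{Preliminaries}
We write $\int f=\int_0^Rf\,r\,dr$, denote by $\|\cdot\|_p$ the corresponding $L^p$ norm, and put $\|\cdot\|=\|\cdot\|_2$. Let
\begin{gather*}
\nu=\nu(\rho)=2\mu+\rho^\beta,\qquad w=\frac ur,\qquad \delta=\dv\bu=u_r+w,\qquad \bt=\Delta\bd+|\nabla\bd|^2\bd,\\
h=-\int_r^R\bt\cdot\bd_s\,ds=\frac12|\bd_r|^2-\int_r^R\frac{|\bd_s|^2}s\,ds,\qquad \Pi=P-\nu\delta+h .
\end{gather*}
In the class \eqref{rad} the system reads
\begin{equation}\label{rsys}
\dot\rho=-\rho\delta,\qquad \rho\dot u=-\Pi_r,\qquad \dot\bd=\bt,
\end{equation}
with $u=0$ and $\bd_r=0$ at $r=0,R$. The material derivative commutes with $(\rho r)^{-1}\partial_r$.

Call radial data \emph{regular} if they are smooth, $\rho_0>0$ on $\overline\Omega$, $|\bd_0|=1$, and near $\partial\Omega$ the functions $\rho_0,\bd_0$ are constant and $\bu_0=0$. Such data are compatible to all orders. We use the classical local theory in the following form; see \cite{Va,HWW} and \cite[Lemma 2.1]{MY}. Away from vacuum the values of $\beta\ge0$ and $\gamma>0$ play no role in it.

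\begin{lemma}\label{local}
Regular data have a unique smooth radial solution with positive density on a maximal interval $[0,T^*)$. On compact subintervals it depends continuously on the data in $C^\infty$. If $T^*<\infty$, then $\|\rho^{-1}\|_\infty+\|\rho\|_{W^{1,4}}+\|(\bu,\nabla\bd)\|_{H^2}$ is unbounded as $t\to T^*$.
\end{lemma}

Since $2w$ is the mean of $\delta$ over $B_r$, Hardy's inequality gives, for any radial vector field,
\begin{equation}\label{hardy}
\|u\|_\infty\le\|\delta\|,\qquad \|\nabla\bu\|_p\le C_p\|\delta\|_p\quad(1<p\le\infty).
\end{equation}
By duality, $f\mapsto\int_r^Rf\,ds/s$ is bounded on $L^p$ for $1\le p<\infty$. Define
\[
g=\nu\delta^2+|\bt|^2,\qquad \cD(t)=\int g,\qquad \cH(r,t)=\frac1r\int_0^rg\,s^2\,ds .
\]
The director part of the next lemma is a local form of the rigidity estimates in \cite{MY,LXL}.

\begin{lemma}
For smooth radial fields,
\begin{gather}
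2\mu u^2+|\bd_r|^2\le\cH,\qquad u^2\le\frac{\cH}r\int_0^r\frac{ds}\nu,\qquad \|\bd_r\|_\infty\le\|\bt\|,\qquad\|h\|_\infty\le\cD .\label{point}
\end{gather}
For every nonincreasing weight $\phi(r)\ge0$,
\begin{equation}\label{Hphi}
\sup_r\phi\cH\le\int\phi g,\qquad \int_0^R\phi\cH\,\frac{dr}r\le\int\phi g .
\end{equation}
\end{lemma}
\begin{proof}
The bounds \eqref{Hphi} follow from $\phi(r)\le\phi(s)$ for $s\le r$ and Fubini's theorem. Since $\bd\cdot\bd_r=0$, we have $\frac12(r^2|\bd_r|^2)_r=r^2\bt\cdot\bd_r$, and so $r|\bd_r|\le\int_0^r|\bt|s\,ds$. Also $ru=\int_0^r\delta s\,ds$. The Cauchy--Schwarz inequality gives the first three bounds in \eqref{point}. Finally $|h|\le\|\bt\|(\int_0^R\cH\,dr/r)^{1/2}\le\cD$.
\end{proof}

\section{Time-independent bound for the density}
In Sections 3 and 4 we consider a smooth solution on $[0,T]$ with regular data satisfying \eqref{data}. Constants $C$ depend only on $\mu,\beta,\gamma,R,M$. All constants can be chosen uniformly for $\beta$ in compact subsets of $(0,\infty)$. Put $\gamma_1=\max\{\gamma,1\}$.

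For $b>0$ let $H_b(\rho)=\rho\int_b^\rho(s^\gamma-b^\gamma)s^{-2}ds\ge0$. The energy identity is
\begin{equation}\label{enid}
E_b'+\cD=0,\qquad E_b=\int\Big(\frac12\rho u^2+\frac12|\bd_r|^2+H_b(\rho)\Big).
\end{equation}
Taking $b=1$ and using conservation of mass, we get
\begin{equation}\label{energy}
\sup_{[0,T]}\int\big(\rho u^2+|\bd_r|^2+\rho^{\gamma_1}\big)+\int_0^T\cD\,dt\le C .
\end{equation}

Define
\[
\psi=\int_r^R\rho u\,ds,\qquad W=\int_r^R\frac{\rho u^2}s\,ds,\qquad \Pi_R=\Pi(R,t),\qquad \theta(s)=2\mu\ln s+\frac{s^\beta}\beta .
\]
By \eqref{rsys},
\begin{equation}\label{transport}
\dot\psi=\Pi-\Pi_R-W,\qquad \frac D{Dt}\theta(\rho)+\rho^\gamma=\Pi-h .
\end{equation}
The \emph{comparison density} $n>0$ is defined along particle paths by
\begin{equation}\label{ndef}
\frac D{Dt}\theta(n)+n^\gamma=\Pi+\cD,\qquad \theta(n)|_{t=0}=\theta(M)+\|\psi(\cdot,0)\|_\infty+\psi(\cdot,0).
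\end{equation}
It is smooth on $[0,T]$, it satisfies $n(\cdot,0)\le C$, and
\begin{equation}\label{nmain}
\frac D{Dt}\big(\theta(n)-\psi\big)+n^\gamma=\Pi_R+W+\cD .
\end{equation}
In the next four lemmas, $\Lambda$ is any number such that
\begin{equation}\label{hyp}
\Lambda\ge3,\qquad n\le\Lambda\ \text{ on }\Omega\times[0,T],\qquad \Lambda^{1/2-\beta}\le2 .
\end{equation}
The last condition is automatic when $\beta\ge1/2$.

\begin{lemma}\label{comp}
We have $\rho\le n$. The function $y=(n^\beta-\rho^\beta)/(2\mu\beta)$ satisfies $\int e^{y}\le C$, and
\begin{equation}\label{oneside}
\theta(n)_r\le\rho\big(C\Lambda^{(\gamma-\beta)_+}r-u\big).
\end{equation}
\end{lemma}
\begin{proof}
The difference $f=\theta(n)-\theta(\rho)$ is initially nonnegative. By \eqref{point},
\[
\dot f+n^\gamma-\rho^\gamma=\cD+h\in[0,2\cD].
\]
Hence $0\le f\le C-2\mu\ln\rho_0$, where $\rho_0$ is evaluated at the initial position of the particle. Since $f=2\mu(\ln(n/\rho)+y)$, we get $e^y\le C\rho/\rho_0$ where $n\ge1$. Where $n<1$ we have $y\le C$. Conservation of mass gives $\int\rho/\rho_0=R^2/2$, so $\int e^y\le C$.

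Let $\omega=(\rho r)^{-1}(\theta(n)-\psi)_r=(\rho r)^{-1}\theta(n)_r+w$ and $\varkappa=\gamma n^\gamma/\nu(n)$. Apply $(\rho r)^{-1}\partial_r$ to \eqref{nmain}:
\[
\dot\omega=-\varkappa(\omega-w)-w^2\le\varkappa\Big(\frac\varkappa4-\omega\Big),\qquad \omega|_{t=0}=0 .
\]
Therefore $\omega\le\sup\varkappa/4\le C\Lambda^{(\gamma-\beta)_+}$, which is \eqref{oneside}.
\end{proof}

For $t_1\le t_2$ set
\[
\Xi(t_1,t_2)=\int_{t_1}^{t_2}\big(\cD+W(0,t)\big)dt+\Big|\int_{t_1}^{t_2}\Pi_R\,dt\Big| .
\]

\begin{lemma}
For $0\le t_1\le t_2\le T$,
\begin{gather}
\Big|\int_{t_1}^{t_2}\Pi_R\,dt\Big|\le C\Lambda^{(\beta-1)_+}+C(t_2-t_1),\label{wall}\\
\|\psi(t_2)\|_\infty\le\|\psi(t_1)\|_\infty+\Lambda^\gamma(t_2-t_1)+\Xi(t_1,t_2).\label{maxp}
\end{gather}
\end{lemma}
\begin{proof}
As in \cite{HSYY}, testing the momentum equation with $r$ gives
\[
R^2\Pi_R=2\int\Pi+\int\rho u^2-\frac d{dt}\int\rho ur .
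\]
Moreover $|\int\nu\delta|\le1+\cD\int\nu\le1+C\Lambda^{(\beta-1)_+}\cD$. Now \eqref{wall} follows from \eqref{point} and \eqref{energy}.

Recall that $\psi_r=-\rho u$ and that $u$ vanishes at both endpoints. At any maximum point of $\psi(\cdot,t)$ in $[0,R]$ we therefore have $u=0$ and $u_r\ge0$, so $\delta\ge0$. There \eqref{transport} gives $\psi_t\le\Lambda^\gamma+\cD-\Pi_R$. At a minimum point, $u=0$ and $\delta\le0$, so $\psi_t\ge-\cD-W(0,t)-\Pi_R$. Integrating these inequalities for the Lipschitz functions $\max\psi$ and $\min\psi$ proves \eqref{maxp}.
\end{proof}

Fix $K\ge1$ and put
\[
\gamma_*=\max\{\gamma,\tfrac12\},\qquad r_0=K\Lambda^{-\gamma_*/2},\qquad \ell(r)=\ln\frac{eR}r .
\]
We assume $r_0\le R$. Constants $C_K$ may also depend on $K$.

\begin{lemma}\label{cavity}
For $0<r\le r_0$,
\begin{equation}\label{key}
\nu u^2\le C_K\,\ell\,\cH,\qquad \rho u^2\le C_K\big(\sqrt\Lambda+\ell^2\big)\cH .
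\end{equation}
\end{lemma}
\begin{proof}
Let $a=\nu(n)$. By \eqref{hyp},
\begin{equation}\label{sqrt}
\sqrt\rho\le C\nu\le Ca,\qquad \Lambda^{1/2+(\gamma-\beta)_+}r_0^2\le2K^2 .
\end{equation}
From \eqref{oneside},
\[
(\ln a)_r=\frac{\beta n^\beta}{a^2}\,\theta(n)_r\le C\sqrt\rho\,\big(\Lambda^{(\gamma-\beta)_+}r+|u|\big).
\]
Integrating and using \eqref{energy}, we find $\ln\frac{a(r)}{a(s)}\le CK^2+C(\ln\frac rs)^{1/2}$ for $s\le r\le r_0$. In particular
\begin{equation}\label{mono}
a(r)\le C_K(r/s)^{1/8}a(s).
\end{equation}
Where $\nu<a/2$ we have $a<4\mu\beta y$. Thus $\nu^{-1}\le2a^{-1}+Cy^2a^{-2}$ everywhere, and \eqref{mono} gives
\[
\frac1r\int_0^r\frac{ds}\nu\le\frac{C_K}{a(r)}+\frac{C_K}{a(r)^2}\cdot\frac1r\int_0^r\Big(\frac rs\Big)^{1/4}y^2\,ds .
\]
By H\"older's inequality and Lemma \ref{comp},
\[
\int_0^rs^{-1/4}e^{y/4}ds\le\Big(\int e^y\Big)^{1/4}\Big(\int_0^rs^{-2/3}ds\Big)^{3/4}\le Cr^{1/4}.
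\]
Distinguishing $y\le4\ell(r)$ from $y>4\ell(r)$ shows that $y^2\le16\ell(r)^2+Cr^{1/2}e^{y/4}$. With \eqref{point} we obtain
\[
u^2\le C_K\big(a^{-1}+\ell^2a^{-2}\big)\cH .
\]
This and \eqref{sqrt} give the second bound in \eqref{key}, and also the first one where $a\ge\ell$. Where $a<\ell$, use $2\mu u^2\le\cH$.
\end{proof}

The logarithm in \eqref{key} is removed by a weighted energy estimate.

\begin{lemma}\label{logw}
For $0\le t_1\le t_2\le T$,
\[
\int_{t_1}^{t_2}\!\!\int\ell^2g\,dt\le C_K(\ln\Lambda)^2(1+t_2-t_1).
\]
\end{lemma}
\begin{proof}
Let $\mathsf e=\frac12(\rho u^2+|\bd_r|^2)$. From \eqref{rsys},
\[
\mathsf e_t+\frac1r(r\mathsf j)_r+g=P\delta,\qquad \mathsf j=\Big(\frac12\rho u^3+u|\bd_r|^2\Big)-\big(\nu\delta u+\bt\cdot\bd_r\big)+Pu .
\]
For $0<p\le2$ and $L\ge L_0:=C_0\ln\Lambda$, put
\[
\phi=\max\{1,\ell/L\}^p,\quad r_L=eRe^{-L},\quad Y=\int(\phi-1)\mathsf e,\quad \cD_\phi=\int\phi g,\quad \mathcal E_L=\sup_{[0,T]}\int_0^{r_L}\mathsf e\,r\,dr .
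\]
We take $C_0$ so large that $r_L\le r_0$. Then $\phi=1$ for $r\ge r_L$, and $|r\phi'|=p\phi/\ell$ for $r<r_L$. Hence
\[
Y'+\cD_\phi\le\cD+p\int_0^{r_L}\frac\phi\ell|\mathsf j|\,dr+\int_0^{r_L}\phi P|\delta|\,r\,dr .
\]
By \eqref{point}, \eqref{key} and \eqref{sqrt}, the three terms of $\mathsf j$ are bounded by
\[
C_K\sqrt{\mathsf e}\,\ell\,\cH,\qquad C_K\sqrt{g\,\ell\,\cH},\qquad C\Lambda^\gamma\sqrt{\cH}.
\]
By \eqref{Hphi}, $\int_0^R(\phi\cH)^2dr/r\le\cD_\phi^2$. Also $\int_0^{r_L}\phi\,r\,dr\le Cr_L^2$. The Cauchy--Schwarz inequality therefore gives
\[
Y'+\cD_\phi\le\cD+C_K\big(p\,\mathcal E_L^{1/2}+L^{-1/2}\big)\cD_\phi+C\Lambda^\gamma r_L\cD_\phi^{1/2}.
\]
In addition $Y\le C\Lambda r_L^2\cD_\phi$ and $r_L\le eR\Lambda^{-C_0}$. We can thus fix $C_0$ large and $c_K>0$ small, both depending on $K$, so that
\[
Y'+Y+\tfrac12\cD_\phi\le\cD+1\qquad\text{whenever } p\,\mathcal E_L^{1/2}\le c_K .
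\]
Since $\mathsf e(\cdot,0)\le C$, we have $Y(0)\le C$. Under the same condition, then,
\begin{equation}\label{Yb}
\sup_{[0,T]}Y\le C,\qquad \int_{t_1}^{t_2}\cD_\phi\,dt\le C(1+t_2-t_1).
\end{equation}

We use this twice. By \eqref{energy}, the condition holds for $L=L_0$ and some small $p=p_0(K)$. The bound on $Y$ then gives $\mathcal E_L\le C/((L/L_0)^{p_0}-1)$ for $L>L_0$. Consequently the condition holds for $p=2$ and $L=C_KL_0$. For this choice $\ell^2\le L^2\phi$, and \eqref{Yb} proves the lemma.
\end{proof}

\begin{proposition}\label{bound}
There is $\beta_0(\mu,\gamma,R,M)\in(0,\frac12)$ such that, for $\beta\ge\beta_0$, we have $\rho\le C$ on $\Omega\times[0,T]$.
\end{proposition}
\begin{proof}
Fix $\eta>0$ with
\[
\eta\le\min\{2^{-\gamma},\tfrac15\},\qquad 2^{-\beta}+9\beta\eta\le1-\eta .
\]
We shall choose $K$ large, then $\varepsilon$ small, and then $\Lambda_0$ large. Let
\[
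S(t)=\max\Big\{\Lambda_0^\beta,\ \sup_{[0,t]}\|n\|_\infty^\beta,\ \sup_{[0,t]}\|\psi\|_\infty\Big\}.
\]
Let $[T_0,T_1]\subset[0,T]$ and $\Lambda=S(T_1)^{1/\beta}$. We claim that
\begin{equation}\label{claim}
\int_{T_0}^{T_1}\cD\,dt\le\varepsilon\ \text{ and }\ \Lambda^{1/2-\beta}\le2\qquad\Longrightarrow\qquad S(T_1)\le\frac{1+2\beta}\eta\,S(T_0).
\end{equation}
The preceding lemmas apply on $[0,T_1]$ with this $\Lambda$. All times in Steps 1--3 lie in $[T_0,T_1]$.

\emph{Step 1: the source.} Write $W(0,t)=W_{\rm in}(t)+W(r_0,t)$. By \eqref{key}, \eqref{Hphi} and Lemma \ref{logw},
\begin{equation}\label{Win}
\int_{t_1}^{t_2}W_{\rm in}\,dt\le C_K\Big(\varepsilon\sqrt\Lambda+(\ln\Lambda)^2(1+t_2-t_1)\Big).
\end{equation}
Since $\int\rho u^2\le C\min\{1,\cD\}$, we also have $W(r_0,t)\le CK^{-2}\Lambda^\gamma+C\sqrt\Lambda\,\cD$. Using \eqref{wall} and $\sqrt\Lambda\le2\Lambda^\beta$, we can choose the parameters so that
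\begin{equation}\label{Xi}
\Xi(t_1,t_2)\le\eta\Lambda^\beta+\eta\Lambda^\gamma(t_2-t_1).
\end{equation}

\emph{Step 2: the potential.} H\"older's inequality and \eqref{energy} give $\int_{r_0}^R\rho\,dr/r\le Cr_0^{-2/\gamma_1}$. Splitting $\int_0^R\rho|u|\,dr$ at $r_0$, we obtain
\[
\|\psi\|_\infty^2\le\Lambda r_0^2W_{\rm in}+C\int_{r_0}^R\rho\,\frac{dr}r\le K^2\Lambda^{1-\gamma_*}W_{\rm in}+CK^{-2/\gamma_1}\Lambda .
\]
Let $\bar t=\eta\Lambda^{\beta-\gamma}$. Note that $\Lambda^{1-\gamma_*}\le\sqrt\Lambda$ and $\Lambda^{1-\gamma_*}/\bar t\le2\sqrt\Lambda/\eta$. By \eqref{Win}, the mean of $\|\psi\|_\infty^2$ over any subinterval of length $\bar t$ is at most
\[
C_K\eta^{-1}\big(\varepsilon\Lambda+\sqrt\Lambda(\ln\Lambda)^2\big)+CK^{-2/\gamma_1}\Lambda .
\]
We choose the parameters so that this is at most $\eta^2\Lambda/4\le\eta^2\Lambda^{2\beta}$.

Given $t$, there is then $t_1\in[\max\{T_0,t-\bar t\},t]$ with $\|\psi(t_1)\|_\infty\le S(T_0)+\eta\Lambda^\beta$; take $t_1=T_0$ if $t<T_0+\bar t$. From \eqref{maxp} and \eqref{Xi},
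\begin{equation}\label{psib}
\|\psi(t)\|_\infty\le S(T_0)+4\eta\Lambda^\beta .
\end{equation}

\emph{Step 3: the density.} We argue as in Zlotnik's lemma \cite{Zl}. Suppose a particle has $n>\Lambda/2$ at time $t$. Let $t_1$ be the last earlier time at which it had $n\le\Lambda/2$, or $t_1=T_0$ if there is none. On $[t_1,t]$ we have $n^\gamma\ge\eta\Lambda^\gamma$. So \eqref{nmain}, \eqref{Xi} and \eqref{psib} yield
\[
\theta(n(t))-\theta(n(t_1))\le2S(T_0)+9\eta\Lambda^\beta .
\]
Since $n(t_1)^\beta\le S(T_0)+2^{-\beta}\Lambda^\beta$, every particle satisfies
\[
n(t)^\beta\le(1+2\beta)S(T_0)+(1-\eta)\Lambda^\beta .
\]
Together with \eqref{psib} this gives $S(T_1)\le(1+2\beta)S(T_0)+(1-\eta)S(T_1)$, which is \eqref{claim}.

\emph{Step 4: conclusion.} By \eqref{energy}, any interval $[0,t]$ splits into at most $1+C/\varepsilon$ subintervals on which $\int\cD\,dt\le\varepsilon$. Also $S(0)\le C$. Hence there is a constant $S_*$ such that
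\[
S(t)^{(1/2-\beta)/\beta}\le2\quad\Longrightarrow\quad S(t)\le S_* .
\]
This settles the case $\beta\ge1/2$. For $\beta\in[\frac14,\frac12]$ we can take $S_*$ independent of $\beta$. Choose $\beta_0\in[\frac14,\frac12)$ with $(2S_*)^{(1/2-\beta_0)/\beta_0}\le2$. For $\beta\in[\beta_0,\frac12]$ the continuous function $S$ starts below $S_*$ and can never reach $2S_*$. Since $\rho^\beta\le S$, the proof is complete.
\end{proof}

\section{Higher order estimates}
From now on $\beta\ge\beta_0$, so $\rho\le C$. The estimates are of Hoff's type \cite{Ho}, as in \cite{MY}. We give them in a form that uses no derivative of the density until the last step. Put
\[
A^2=1+\int\frac{\Pi^2}\nu+\|\Delta\bd\|^2,\qquad B^2=\|\sqrt\rho\,\dot u\|^2+\|\nabla\bd_t\|^2,\qquad B_1^2=\|\nabla\dot\bu\|^2+\|\nabla^2\bd_t\|^2 .
\]

\begin{lemma}\label{hoff}
Let $\sigma=\min\{1,t\}$. For every interval $I\subset[0,T]$ of length at most one,
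\[
\sup_I\big(\|(\bu,\nabla\bd)\|_{H^1}^2+\sigma B^2\big)+\int_I\big(B^2+\sigma B_1^2+\sigma\|\Pi_t\|^2\big)dt\le C .
\]
Moreover $\|\Pi\|_{H^1}+\|\nabla\bd\|_{H^2}\le C(1+B)$.
\end{lemma}
\begin{proof}
By \eqref{point} and \eqref{energy}, $\|h\|\le C\|\nabla\bd\|_4^2\le C\|\bt\|$. It follows that $\|\nabla^2\bd\|$, $\|\Delta\bd\|$ and $\|\bt\|$ are comparable, and that $A^2$ is comparable to $1+\cD$. Differentiating $\Pi$ gives
\begin{equation}\label{Pidot}
\dot\Pi=Q-\nu\dv\dot\bu,\qquad Q=-\gamma P\delta+\beta\rho^\beta\delta^2+\nu|\nabla\bu|^2+\dot h .
\end{equation}
Since $\Pi_r=-\rho\dot u$, the Gagliardo--Nirenberg inequality gives $\|\Pi\|_4^2\le CA(A+B)$. Further,
\[
\|h\|_4^2\le\|h\|_\infty\|h\|\le CA^3,\qquad \|\dot h\|\le C\|\bd_r\|_\infty\big(\|\nabla\bd_t\|+\|u\|_\infty\|\bt\|\big)\le C(AB+A^3).
\]
With \eqref{hardy} we get $\|Q\|\le C(AB+A^3)$. Multiply \eqref{Pidot} by $\Pi/\nu$ and use $\int\Pi\dv\dot\bu=\|\sqrt\rho\,\dot u\|^2$:
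\[
\frac12\frac d{dt}\int\frac{\Pi^2}\nu+\|\sqrt\rho\,\dot u\|^2\le C\|\Pi\|\|Q\|+C\|\delta\|\|\Pi\|_4^2\le C(A^2B+A^4).
\]
Next, $\bd_t-\Delta\bd=\boldsymbol f:=|\nabla\bd|^2\bd-\bu\cdot\nabla\bd$, so
\[
\frac d{dt}\|\Delta\bd\|^2+\|\nabla\bd_t\|^2+\|\nabla\Delta\bd\|^2=\|\nabla\boldsymbol f\|^2\le CA^4 .
\]
Thus $(A^2)'+\frac12B^2\le CA^4$. Since $A(0)\le C$ and $\int_IA^2dt\le C$, the uniform Gronwall lemma gives $A\le C$ and $\int_IB^2dt\le C$. The last assertion of the lemma follows by elliptic regularity.

Differentiating the momentum equation along particle paths gives $\rho\ddot u=-(\dot\Pi)_r+\rho w\dot u$. By \eqref{Pidot} and \eqref{hardy},
\[
\frac12\frac d{dt}\|\sqrt\rho\,\dot u\|^2+\int\nu(\dv\dot\bu)^2=\int Q\dv\dot\bu+\int\rho w\dot u^2\le C(1+B)\|\dv\dot\bu\| .
\]
For the director,
\[
\frac d{dt}\|\nabla\bd_t\|^2+\|\Delta\bd_t\|^2\le\|\boldsymbol f_t\|^2\le C\big(1+B^2+\|\dv\dot\bu\|^2\big).
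\]
Add a small multiple of this inequality to the previous one. Multiply by a time cutoff ($t$ near $t=0$, and one supported in an interval of bounded length otherwise) and integrate. This bounds $\sigma B^2$ and $\int_I\sigma B_1^2dt$. The bound for $\Pi_t$ follows from \eqref{Pidot}.
\end{proof}

\begin{lemma}\label{lip}
Let $q>2$ and $G=1+\|\nabla\Pi\|_q+\|\nabla\bd_t\|_q$. Then
\[
\|\nabla\bu\|_\infty+\|\nabla\bd\|_{W^{2,q}}\le C_qG,\qquad \int_0^T\big(G^{1+1/q}+tG^2\big)dt\le C_{q,T}.
\]
With a constant $C'$ depending also on $q$, $T$ and $\|\nabla\rho_0^\alpha\|_q$,
\[
\|\nabla\rho^\alpha\|_q\le C',\qquad \|\nabla^2\bu\|_q\le C'G,\qquad \|\nabla^2\bu\|\le C'(1+B).
\]
\end{lemma}
\begin{proof}
The first bound follows from $\nu\delta=P+h-\Pi$, \eqref{hardy}, and elliptic regularity for $\bd$. By \eqref{hardy}, $\|\dot u\|_\infty+\|\nabla\bd_t\|_\infty\le CB_1$. Hence $G\le1+CB^{2/q}B_1^{1-2/q}$, and $t^{1/2-1/q}G$ is bounded in $L^2(0,T)$. The integral bound follows by H\"older's inequality, because $(q-2)(q+1)<q(q-1)$.

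The functions $P$ and $\nu$ are Lipschitz in $\rho^\alpha$. Therefore
\[
|\nabla\delta|\le C(1+|\delta|)|\nabla\rho^\alpha|+C|\nabla\Pi|+C|\nabla^2\bd| .
\]
Differentiating $\frac D{Dt}\rho^\alpha=-\alpha\rho^\alpha\delta$ gives
\[
\frac d{dt}\|\nabla\rho^\alpha\|_q\le C\|\nabla\bu\|_\infty\|\nabla\rho^\alpha\|_q+C\|\nabla\delta\|_q\le CG\big(1+\|\nabla\rho^\alpha\|_q\big).
\]
Gronwall's inequality bounds $\|\nabla\rho^\alpha\|_q$. The remaining bounds follow from $\Delta\bu=\nabla\delta$ and $\|\delta\|_{2q/(q-2)}\le C(1+B)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Global existence}
We take $\beta_0$ from Proposition \ref{bound} with $M+1$ in place of $M$. For regular data, Lemma \ref{lip} bounds $\int_0^T\|\delta\|_\infty dt$, and hence $\rho^{-1}$. Lemmas \ref{local}, \ref{hoff} and \ref{lip} then show that the solution is global.

Approximate the given data by regular data of size at most $M+1$, so that $\rho_0^j\to\rho_0$ a.e., $\bu_0^j\to\bu_0$ in $H^1$ and $\bd_0^j\to\bd_0$ in $H^2$. For the director, cut off $\partial_r\bd_0$ near $R$, mollify, and project onto $\mathbb S^2$. If $\rho_0^\alpha\in W^{1,q}$, we also arrange that $(\rho^j_0)^\alpha\to\rho_0^\alpha$ in $W^{1,q}$.

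By Lemma \ref{hoff} and the Aubin--Lions lemma, a subsequence of $(\bu^j,\bd^j,\nabla\bd^j,h^j,\Pi^j)$ converges in $L^2(\Omega\times(0,T))$. Let $r^j(x,t)$ be the path of the particle with initial radius $x$. By Lemma \ref{lip} these maps are uniformly bi-Lipschitz in $x$. They are also uniformly Lipschitz in $t$, so we may assume that they converge uniformly.

The Jacobians $J^j=r^jr^j_x/x$ stay in a compact subset of $(0,\infty)$. We have $\rho^j\circ r^j=\rho_0^j/J^j$ and
\[
\partial_t\ln J^j=\frac{P(\rho_0^j/J^j)+(h^j-\Pi^j)\circ r^j}{\nu(\rho_0^j/J^j)},\qquad J^j|_{t=0}=1 .
\]
Along a further subsequence, $(h^j-\Pi^j)\circ r^j$ converges in $L^1(0,T)$ for a.e.\ $x$. By continuous dependence for this ordinary differential equation, $J^j$ converges a.e. Hence $\rho^j$ converges in every $L^p$, $p<\infty$.

The limit solves the problem and satisfies \eqref{class} and \eqref{unif}. Under the additional hypothesis, Lemma \ref{lip} gives \eqref{strong}. The continuity in time of the density follows from its transport equation.

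\subsection{Uniqueness}
We work in Lagrangian variables, as is usual for rough densities; see \cite{DM}. The argument applies to all $\beta\ge0$ and $\gamma>0$. Consider two solutions in the class \eqref{class} with the same data. Let $r_i(x,t)$ be their bi-Lipschitz flows and $U_i=\partial_tr_i$. A tilde denotes the difference of two quantities, and $\|f\|_*^2=\|f_x\|^2+\|f/x\|^2$. Note that $\|f\|_\infty\le C\|f\|_*$. The momentum equations are
\[
\rho_0x\,\partial_tU_i=-r_i\partial_x\Pi_i,\qquad \Pi_i=P\Big(\frac{\rho_0}{J_i}\Big)-\nu\Big(\frac{\rho_0}{J_i}\Big)\Big(\frac{\partial_xU_i}{\partial_xr_i}+\frac{U_i}{r_i}\Big)+h_i\circ r_i .
\]
Divide by $r_i$, subtract, and test with $r_1\tilde U$:
\[
\frac12\frac d{dt}\|\sqrt{\rho_0}\,\tilde U\|^2=\int_0^R\tilde\Pi\,\partial_x(r_1\tilde U)\,dx+\int_0^R\rho_0\frac{\tilde r}{r_2}\,\partial_tU_2\,\tilde U\,x\,dx .
\]
The principal part of $\tilde\Pi$ is $-\nu_1\partial_x(r_1\tilde U)/(r_1\partial_xr_1)$. By \eqref{hardy} it contributes at most $-c\|\tilde U\|_*^2$. The coefficients are Lipschitz in $J_i$, and $h_i\in L^\infty(0,T;H^1)$. So the rest of $\tilde\Pi$ has $L^2$ norm at most $C(1+\|\nabla\bu_2\|_\infty)\|\tilde r\|_*+C\|\nabla\tilde\bd\|$, where $\tilde\bd$ is the Eulerian difference. Therefore
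\[
\frac d{dt}\|\sqrt{\rho_0}\,\tilde U\|^2+c\|\tilde U\|_*^2\le C\big(1+\|\nabla\bu_2\|_\infty^2+\|\sqrt{\rho_2}\,\dot u_2\|^2\big)\|\tilde r\|_*^2+C\|\nabla\tilde\bd\|^2 .
\]
Since $u_i$ and $\nabla\bd_i$ are bounded, the director equations give
\[
\frac d{dt}\|\tilde\bd\|_{H^1}^2\le C\big(\|\tilde\bd\|_{H^1}^2+\|u_1-u_2\|^2\big)\le C\big(\|\tilde\bd\|_{H^1}^2+\|\tilde U\|_*^2+\|\tilde r\|_*^2\big).
\]
Add a small multiple of this inequality to the previous one and use $\|\tilde r\|_*^2\le t\int_0^t\|\tilde U\|_*^2$. By \eqref{class} and Gronwall's inequality, the two solutions coincide.

\subsection{Large time behavior}
It suffices to prove \eqref{decay} uniformly for the approximate solutions. On bounded sets of densities, both $H_{\bar\rho}(\rho)$ and $(\rho^\gamma-\bar\rho^\gamma)(\rho-\bar\rho)$ are comparable to $(\rho-\bar\rho)^2$. Let $\varphi=r^{-1}\int_0^r(\rho-\bar\rho)s\,ds$. Then $\varphi(R)=0$, $|\dot\varphi|\le C|u|$ and $\|\varphi\|\le C\|\rho-\bar\rho\|$. Hence
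\[
\frac d{dt}\int\rho u\varphi=\int\Pi(\rho-\bar\rho)+\int\rho u\dot\varphi\ge c\|\rho-\bar\rho\|^2-C\cD .
\]
Also $\int(\rho u^2+|\bd_r|^2)\le C\cD$. By \eqref{enid}, for small $\varepsilon$ the functional $\mathcal F=E_{\bar\rho}-\varepsilon\int\rho u\varphi$ is comparable to $E_{\bar\rho}$ and satisfies $\mathcal F'\le-c\mathcal F$. So $\|\rho-\bar\rho\|$, $\|\sqrt\rho\,u\|$ and $\|\nabla\bd\|$ decay exponentially. Since $u$ is bounded, so does $\|u\|$.

For $t\ge1$, Lemma \ref{hoff} bounds $\|\Pi\|_{H^1}+\|\nabla\bd\|_{H^2}$. By interpolation, $\|\rho-\bar\rho\|_p$, $\|\nabla\bd\|_{W^{1,p}}$ and $\|h\|_p$ decay exponentially. For $\Pi_0=\Pi-\bar\rho^\gamma$ we have
\[
\|\Pi_0\|^2=\int\Pi_0\big(P-\bar\rho^\gamma+h-(\nu-\nu(\bar\rho))\delta\big)+\nu(\bar\rho)\int u\,\Pi_r\le Ce^{-ct}.
\]
Interpolating once more gives exponential decay of $\|\Pi_0\|_p$, hence of $\|\delta\|_p$ and $\|\nabla\bu\|_p$. Finally $\|\bd_t\|_p\le Ce^{-ct}$, so $\bd$ converges exponentially to a constant $\bd_\infty$. This proves Theorem \ref{main}. \qed

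\section{Proof of Theorem \ref{blow}}
We perturb a collapse in which every particle moves at constant speed. Pressure was treated as a perturbation of a dust collapse by Guo, Had\v zi\'c and Jang \cite{GHJ} for self-gravitating gases. Treating viscosity perturbatively, and selecting the unstable modes topologically, follows Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}.

Let $\bd$ be constant and $\int\rho=\frac12$. Label the particles by $z=(2\int_0^r\rho s\,ds)^{1/2}\in[0,1]$ and write $r=zX(z,t)$. We regard $X$ as a radial function on the unit ball of $\mathbb R^4$. Then
\[
v:=\frac1\rho=X(X+z\cdot\nabla X),\qquad \frac{v_z}z=\Sigma:=X\Delta X+|\nabla X|^2 .
\]
With $D=\nu(1/v)/v$, the momentum equation $X_{tt}=-X\Pi_z/z$ becomes
\begin{equation}\label{Xeq}
X_{tt}=X(D\Sigma)_t+\gamma Xv^{-\gamma-1}\Sigma=\mathsf a\Delta X_t+(\mathsf b+\mathsf c)\Delta X+\mathsf f .
\end{equation}
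Here $\mathsf a=X^2D$, $\mathsf b=\gamma X^2v^{-\gamma-1}$ and $\mathsf c=X(XD)_t$, while $\mathsf f$ depends only on $z,X,\nabla X,X_t,\nabla X_t$.

Fix an integer $N\ge2$ such that $4\eta:=\min\{1-2\beta,2-2\gamma\}-1/N>0$. Choose $z_0>0$ small and smooth radial functions $\chi\ge0$ and $F$, with $F$ nondecreasing, such that
\[
\chi=1,\ F=|z|^{2N}\quad\text{for }|z|\le3z_0,\qquad \chi=0,\ F=R\quad\text{near }|z|=1 .
\]
For small $T>0$ put
\[
s=T-t,\qquad \Phi=X-(s\chi+F),\qquad Z=s+|z|^{2N},\qquad l=Z^{1/(2N)},
\]
and $|f|_{p,j}=\max_{i\le j}\sup_zZ^{-p}l^i|\nabla^if|$. For small $\kappa>0$ and $\xi\in\mathbb R^N$ with $|\xi|\le1$, we take the regular data
\[
\Phi|_{t=0}=\kappa\chi\sum_{j=0}^{N-1}\xi_jT^{1-j/N}|z|^{2j},\qquad \Phi_t|_{t=0}=0 .
\]
Our bootstrap assumption is
\begin{equation}\label{boot}
|\Phi|_{1,3}+|\Phi_t|_{0,3}\le c_0 .
\end{equation}
We fix $c_0$ so small that \eqref{boot} makes $X$ and $X+z\cdot\nabla X$ comparable to $Z$. Then
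\begin{equation}\label{sizes}
\rho\approx Z^{-2},\qquad \mathsf a\approx Z^{-2\beta},\qquad \mathsf b\approx Z^{-2\gamma},\qquad |\mathsf c|\le C\mathsf a/Z,\qquad |\mathsf b_t|\le C\mathsf b/Z .
\end{equation}
By Lemma \ref{local}, the solution continues as long as \eqref{boot} holds and $t<T$.

\begin{lemma}\label{force}
If \eqref{boot} holds on $[0,T_1]$, $T_1<T$, then $|X_{tt}|_{\eta-1,2N}\le C$ there. The constant is independent of $T,T_1,\kappa$ and $\xi$.
\end{lemma}
\begin{proof}
\emph{Step 1: away from the center.} Let $m=z^2/2$ and $\omega=w+\nu\rho_m/\rho$. At fixed $m$,
\[
w_t+w^2=\big(\nu\rho(r^2w)_m-P\big)_m,\qquad \omega_t=-w^2-\frac{\gamma P}\nu(\omega-w),\qquad (r^2)_m=\frac2\rho .
\]
On $z\ge z_0/2$ the first equation is uniformly parabolic, with coefficients that are smooth functions of $(r,\rho,w,\omega)$. By \eqref{boot} these four functions are uniformly Lipschitz there.

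Suppose they are bounded in the parabolic H\"older space of order $j+\frac12$. Schauder estimates, up to $t=0$ and $z=1$, bound $w$ at order $j+\frac52$ on a slightly smaller region. The first derivatives of $r$ and $\rho$ are functions of $(r,\rho,w,w_m,\omega)$, so $r$ and $\rho$ are bounded at order $j+\frac32$. The ordinary differential equation then gives the same for $\omega$. By induction, all derivatives of $X$ are uniformly bounded on $|z|\ge z_0$.

\emph{Step 2: rescaling.} At a fixed time, cover $\{|z|\le z_0\}$ with bounded overlap by balls $B(z_*,cl_*)$. Here $c$ is small and a star denotes the value at $z_*$, so $Z\approx Z_*$ on each ball. Use the variable $(z-z_*)/l_*$ and put $\hat X=X/Z_*$, $\hat V=X_t$. By \eqref{boot}, $\hat X$ and $\hat V$ are bounded in $C^3$. Equation \eqref{Xeq} takes the form
\begin{equation}\label{scaled}
Z_*X_{tt}=\epsilon_1\big(A_1\Delta\hat V+A_2\Delta\hat X+A_3\big)+\epsilon_2\big(A_4\Delta\hat X+A_5\big),
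\end{equation}
where
\[
\epsilon_1=Z_*^{1-2\beta-1/N},\qquad \epsilon_2=Z_*^{2-2\gamma-1/N},\qquad \epsilon_1+\epsilon_2\le CZ_*^{4\eta}.
\]
The $A_i$ are smooth functions of the new variable and of $(\hat X,\nabla\hat X,\hat V,\nabla\hat V)$, with derivatives bounded independently of the ball.

Let $k\ge2N+5$. In the original variables,
\begin{equation}\label{diffk}
\nabla^kX_{tt}=\dv\big(\mathsf a\nabla\nabla^kX_t+(\mathsf b+\mathsf c)\nabla\nabla^kX\big)+\mathcal R .
\end{equation}
Apply Moser's product and commutator inequalities to \eqref{scaled}. In the $L^2$ norm of the rescaled ball they give
\begin{equation}\label{moser}
\|Z_*l_*^k\mathcal R\|\le C_k\epsilon_1\|\nabla^{k+1}\hat V\|+C_k(\epsilon_1+\epsilon_2)\big(1+\|\nabla^{k+1}\hat X\|\big).
\end{equation}

\emph{Step 3: weighted energy.} Let $\zeta$ be a cutoff equal to $1$ on $|z|\le z_0$ and supported in $|z|\le2z_0$. Put
\[
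\varpi=\zeta^2Z^{2\eta}l^{2k-4},\qquad \mathfrak e=|\nabla^kX_t|^2+Z^{-2}|\nabla^kX|^2+(\mathsf b+Z^{-1-2\beta})|\nabla^{k+1}X|^2,
\]
and $\mathcal E=\int\varpi\mathfrak e\,dz$. On each ball,
\[
l^{2k}\mathfrak e\approx|\nabla^k\hat V|^2+|\nabla^k\hat X|^2+(\epsilon_1+\epsilon_2)|\nabla^{k+1}\hat X|^2 .
\]
We compute $\mathcal E'$ by testing \eqref{diffk} with $2\varpi\nabla^kX_t$. This produces the dissipation $2\int\varpi\mathsf a|\nabla^{k+1}X_t|^2dz$ and four other kinds of terms.
\begin{itemize}
\item The weight is decreasing: $\varpi_t\le-\frac{k-2}N\varpi/Z$.
\item The term containing $\mathsf c\nabla^{k+1}X\cdot\nabla^{k+1}X_t$, and the remaining terms of $\mathfrak e_t$, are controlled by \eqref{sizes}. They cost at most half of the dissipation plus $C_0\int\varpi\mathfrak e/Z\,dz$, with $C_0$ independent of $k$.
\item On $|z|\le z_0$ we have $|\nabla\varpi|\le C_k\varpi/l$, so the terms with $\nabla\varpi$ obey the same bound \eqref{moser} as $\mathcal R$. By Young's inequality on each ball, they and $\mathcal R$ cost at most the other half of the dissipation plus $C_k\int Z^{2\eta-1}(\varpi\mathfrak e+Z^{2\eta}l^{-4})\,dz$.
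\item All contributions from $|z|\ge z_0$ are bounded by Step 1.
\end{itemize}
The integral of $Z^{2\eta}l^{-4}$ over the unit ball is uniformly bounded. Choose $k$ with $(k-2)/N\ge C_0+1$. Then
\[
\mathcal E'\le\int\frac{C_kZ^{2\eta}-1}Z\,\varpi\mathfrak e\,dz+Cs^{2\eta-1}\le C\mathcal E+Cs^{2\eta-1}.
\]
Since $\mathcal E(0)=0$, we get $\mathcal E\le C$. Thus $\|(\hat X,\hat V)\|_{H^k}\le CZ_*^{-\eta}$ on each ball. By \eqref{scaled} and Moser's inequalities, $\|Z_*X_{tt}\|_{H^{k-2}}\le CZ_*^{3\eta}$. The embedding $H^{k-2}\subset C^{2N}$ and Step 1 finish the proof.
\end{proof}

We now close the bootstrap. We have $\Phi_{tt}=X_{tt}$, and $l$ decreases in time. Lemma \ref{force} therefore gives $|\Phi_t|_{0,3}\le CT^\eta$. The function $\Gamma=\Phi+s\Phi_t$ satisfies $\Gamma_t=sX_{tt}$. Hence $|\nabla^{2N}\Gamma_t|\le Cs^{\eta-1}$, and $|\nabla^{2N}\Gamma|\le C(T^\eta+T^{1/N})$.

Write the Taylor polynomial of degree $2N-1$ of $\Gamma$ at $z=0$ as
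\[
\kappa\sum_{j=0}^{N-1}\xi_j(t)\,s^{1-j/N}|z|^{2j},
\]
so that $\xi(0)=\xi$. Taylor's formula gives
\begin{equation}\label{close}
|\Phi|_{1,3}+|\Phi_t|_{0,3}\le C\kappa|\xi(t)|+C(T^\eta+T^{1/N}).
\end{equation}
Lemma \ref{force} at $z=0$ gives
\begin{equation}\label{exit}
\Big|s\,\xi_j'-\Big(1-\frac jN\Big)\xi_j\Big|\le C\kappa^{-1}T^\eta .
\end{equation}
Choose $\kappa$ small and then $T$ small. By \eqref{close} and continuity, \eqref{boot} holds with $c_0/2$ as long as $|\xi(t)|\le2$. By \eqref{exit}, $\frac d{dt}|\xi(t)|^2>0$ whenever $|\xi(t)|=1$.

Suppose that for every $\xi$ in the closed unit ball there were a first time $t_*<T$ with $|\xi(t_*)|=1$. The crossing is transversal, so $\xi\mapsto\xi(t_*)$ would be a continuous retraction of the ball onto its boundary. This is impossible. Hence for some $\xi$ the bound \eqref{boot} holds on all of $[0,T)$. For this solution $u=zX_t$ is bounded, and $\rho(0,t)\approx(T-t)^{-2}$ by \eqref{sizes}. The last assertion of Theorem \ref{blow} follows from Theorem \ref{main} and the uniqueness proved in Section 5.2. \qed

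\end{document}
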